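\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\Core}{\emph{Core}}
\newcommand{\Count}{\emph{Count}}
\newcommand{\Scale}{\emph{TrackScale}}
\newcommand{\Monitor}{\emph{Monitor}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Bit Complexity of Distributed Entropy Monitoring,\\ up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stream of $m$ items is spread over $k$ sites, and a coordinator must maintain a
$(1+\eps)$-approximation to its Shannon entropy. Chen and Zhang gave an algorithm that
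communicates $O((k/\eps^2+\sqrt{k}/\eps^3)\log^5 m)$ bits. We show that, with shared
randomness and constant failure probability, the complexity of this problem is
\[
\Theta\left(\left(\frac{k\log(1/\eps)}{\log(k/\eps)}
+\frac{\log^3 k}{\eps^2\log^2(k/\eps)}\right)\log m\right)
\]
bits. This holds for every $k\ge2$ and every sufficiently small $\eps$, once the stream
length and the universe size exceed a fixed polynomial in $k/\eps$. No logarithmic
factor is hidden, and the bound does not depend on the universe size. The lower bound
uses a strong data processing inequality for a lopsided form of Gap-Hamming.
\end{abstract}

\section{Introduction}

The entropy of network traffic is a standard signal for detecting attacks and other
anomalies. Traffic is observed at many places, so following this signal costs
communication. The distributed monitoring model of Cormode, Muthukrishnan and
Yi~\cite{CMY08} measures that cost.

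Arackaparambil, Brody and Chakrabarti~\cite{ABC09} showed that $k$ sites can monitor
whether the entropy is above a threshold $\tau$ with $\tilde O(k/(\eps^3\tau^3))$ bits.
Chen and Zhang~\cite{CZ17} tracked its value to relative error $\eps$ with
$O((k/\eps^2+\sqrt k/\eps^3)\log\frac1\delta\log^5m)$ bits, and asked whether this is
tight. For a single query with additive error, Jayaram and Woodruff~\cite{JW19} use
$\tilde O(k/\eps^2)$ bits. When deletions are allowed, $\Omega(k/\eps^2)$ bits are
necessary~\cite{WZ12}. Without deletions, the reduction from Gap-Hamming gives
$\Omega(\eps^{-2}/\log^2(1/\eps))$~\cite{CCM10,CR12}.

The closest recent work concerns frequency moments. The moment $F_p$ can be tracked with
$\tilde O(k+k^{p-1}/\eps^2)$ bits, by Huang, Xiong, Zhu and Wei~\cite{HXZW25} for
$p\ge2$ and by Woodruff, Xie and Zhou~\cite{WXZ26} for $1<p<2$. Entropy can be
interpolated from moments near $p=1$~\cite{HNO08}, so this suggests an answer of about
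$k+1/\eps^2$, up to powers of $\log(nm/\eps)$. In this paper we determine the answer up
to a constant factor, for every relation between $k$ and $\eps$.

\head{The Distributed Monitoring Model.}
At most $m$ items from $[n]$ arrive one by one, each at one of $k$ sites. The stream is
fixed in advance and has no deletions. Every site has its own two-way link to the
coordinator, so a broadcast is charged $k$ times. Messages are nonempty bit strings and
are delivered in the order they are sent. A party acts only upon receiving an item or a
message, and all activity ends before the next item arrives. The parties share random
coins; Remark~\ref{rem:coins} treats private coins. An algorithm maintains a
\emph{$(1+\eps,\delta)$-approximation} if, at each fixed time, the coordinator's
estimate has relative error at most $\eps$ with probability at least $1-\delta$. Its
cost is the total number of bits sent.

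\head{Our results.} Let
\[
\mathcal C(k,\eps)=\frac{k\log(1/\eps)}{\log(k/\eps)}
+\frac{\log^3 k}{\eps^2\log^2(k/\eps)} .
\]

\begin{theorem}\label{thm:main}
There is a constant $\eps_0>0$ such that, for all $k\ge2$, $\eps\le\eps_0$ and
$n,m\ge(k/\eps)^{10}$, the communication complexity of maintaining a
$(1+\eps,1/3)$-approximation to the Shannon entropy is
$\Theta(\mathcal C(k,\eps)\log m)$ bits.
\end{theorem}

The upper bound (Theorem~\ref{thm:upper}) holds in the worst case, for every $n$ and
every $m\ge k$. The lower bound (Theorem~\ref{thm:lower}) holds even for the expected
cost. Table~\ref{tab:results} shows the main regimes. Our results concern communication
only. The sites store their local frequency vectors, and we do not claim the space and
time bounds of~\cite{CZ17}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
range & communication (bits) & ref.\\
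\hline
all $k$ & $O((k/\eps^2+\sqrt k/\eps^3)\log^5m)$ & \cite{CZ17}\\
all $k\ge2$ & $\Omega(\eps^{-2}/\log^2(1/\eps))$ & \cite{CCM10,CR12}\\
\hline
$2\le k\le\eps^{-2}$ & $\Theta(\eps^{-2}\log^3k\,\log m/\log^2(1/\eps))$ & new\\
$k=\eps^{-\Theta(1)}$ & $\Theta((k+\eps^{-2}\log(1/\eps))\log m)$ & new\\
$k\ge\eps^{-3}$ & $\Theta(k\log(1/\eps)\log m/\log k)$ & new\\
\hline
\end{tabular}
\caption{Tracking the Shannon entropy with constant failure probability.}
\label{tab:results}
\end{table}

\head{Technique Overview.}
We split the entropy into a smooth function of the frequencies and a remainder that
depends only on the early occurrences of each element. The remainder is the expected
number of distinct random ``probes'' hit by the stream. This way of turning a concave
sum into a distinct count is due to Cohen~\cite{Coh17}; see also~\cite{OSC26} for
entropy in the sampling model.

With many sites we can afford $O(\eps^{-2})$ messages of $O(\log(1/\eps))$ bits each
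time the stream doubles, but cannot afford to tell the sites which elements are
frequent. A site therefore sends a hash of its element bit by bit, as in interactive
compression~\cite{BR11}, and the coordinator interrupts when it recognizes a frequent
element. We make the probability of a wrong rejection exactly $1/2$, so it causes no
bias.

With few sites a report may use only $O(\log k)$ bits on average. Sites then report in
batches, and compute the contribution of unlikely hits locally. The resulting bias is
removed by a telescoping sum. This is the multilevel Monte Carlo method~\cite{Gil08},
which \cite{WXZ26} applied to distributed moments. Its use across time scales resembles
difference estimators~\cite{WZ21}.

As in~\cite{CCM10,CZ17}, a dominant element needs separate treatment. We never identify
it. The coordinator broadcasts a few hash bits of a random item whenever the stream has
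grown by a fixed factor, and these bits isolate an element as fast as it can become
dominant.

In the lower bound, each item of a site is either shared with about $\sqrt k$ other
sites or is unique. The two types differ by $\Theta(\log k)$ in their contribution to
the entropy, so their proportion must be found accurately. This gives a factor
$\log^2k$. The third factor $\log k$ is the price of learning the type of one item. We
prove this by the method of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS19}, with a
new contraction bound, and we charge each link separately in the spirit
of~\cite{PVZ12,WZ12}.

\head{Notations and conventions.}
The current frequency of element $i$ is $x_i$, of which $x_{ij}$ arrived at site $j$.
We write $|x|=\sum_ix_i$, and $x_B$ for the restriction of $x$ to $B\subseteq[n]$. Also
$\log=\log_2$ and $\ln^+=\max(\ln,0)$. The entropy, in nats, is $H(x)=G(x)/|x|$, where
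\[
G(x)=\sum_ix_i\ln\frac{|x|}{x_i}.
\]
Hidden constants are absolute, and $\eps$ is always below a small absolute constant
$\eps_0$.

\head{Roadmap.}
Section~\ref{sec:core} tracks $G$ when bounds on $G(x)$ and $|x|$ are known.
Section~\ref{sec:shannon} removes this assumption. Section~\ref{sec:lower} proves the
lower bounds, and Section~\ref{sec:conclude} lists open problems.

\section{Tracking at a Known Scale}\label{sec:core}

\noindent{\bf Roadmap.} We first decompose $G$. We then describe the algorithms for many
sites and for few sites, and analyze them in that order.

\subsection{Preliminaries}

We use three elementary facts.
\begin{itemize}
\item[(G1)] $G$ is nondecreasing in each coordinate, and $G(cx)=cG(x)$ for $c\ge0$.
\item[(G2)] If the sets $B_v$ partition $[n]$ and $y_v=|x_{B_v}|$, then
$G(x)=G(y)+\sum_vG(x_{B_v})$.
\item[(G3)] For every $z$ we have $G(x)\le\sum_{i\ne z}x_i\ln(e|x|/x_i)$. If $z$ is a
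most frequent element, then $|x|-x_z\le2G(x)$, and this sum is at most $3G(x)$.
\end{itemize}
For (G3), use $x_z\ln(|x|/x_z)\le|x|-x_z$, and $x_i\le|x|/2$ for $i\neq z$ when $z$ is
most frequent.

\head{Probes.}
For $\theta,u\ge0$ define
\[
\psi_\theta(u)=\int_{1/\theta}^\infty(1-e^{-wu})\frac{dw}{w^2}
=\int_0^\theta(1-e^{-u/q})\,dq .
\]
This function is nondecreasing and concave in each of $u$ and $\theta$, and vanishes
when either is $0$. Since $\frac12\min(q,1)\le1-e^{-q}\le\min(q,1)\le\sqrt q$,
\begin{equation}\label{eq:psi}
\tfrac12J_\theta(u)\le\psi_\theta(u)\le\min\{J_\theta(u),\,\theta,\,2\sqrt{u\theta}\},
\qquad\text{where } J_\theta(u)=\int_0^u\ln^+\frac\theta q\,dq .
\end{equation}
For $u\le\theta$ we have $J_\theta(u)=u\ln(e\theta/u)$.

A \emph{probe} for element $i$ has a weight $w>0$ and independent standard exponential
marks $E_1,\dots,E_k$. Site $j$ \emph{hits} it if $E_j\le wx_{ij}$, so some site hits it
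with probability $1-e^{-wx_i}$. In a \emph{probe system of density $N$}, the weights for
each element form an independent Poisson process of intensity $Nw^{-2}dw$ on
$[1/\theta,\infty)$. For a quantity $X$ determined by a probe, put
$\langle X\rangle=\sum_i\int_{1/\theta}^\infty\E[X\mid i,w]\,w^{-2}dw$. By Campbell's
formula,
\begin{equation}\label{eq:campbell}
\frac1N\sum_{\text{probes}}X\quad\text{has mean }\langle X\rangle
\text{ and variance }\langle X^2\rangle/N .
\end{equation}

\head{A decomposition of $G$.}
Fix $\theta>0$ and write $\psi=\psi_\theta$. Define $\phi$ by $\phi(0)=\phi'(0)=0$ and
$\phi''(u)=(1-e^{-u/\theta})/u$, so that $0\le\phi''(u)\le\min(1/u,1/\theta)$. As
$\psi''(u)=-e^{-u/\theta}/u$, the function $\phi(u)-\psi(u)-u\ln u$ is a multiple of
$u$. Hence
\begin{equation}\label{eq:split}
G(x)=F(x)-\psi(|x|)+\Psi(x),\qquad
F(x)=\phi(|x|)-\sum_i\phi(x_i),\quad \Psi(x)=\sum_i\psi(x_i).
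\end{equation}
The bound on $\phi''$ gives
\begin{equation}\label{eq:merge}
0\le\phi(a+b)-\phi(a)-\phi(b)\le ab/\theta\qquad(a,b\ge0).
\end{equation}
In particular $F\ge0$, and so $\Psi(x)\le G(x)+\theta$.

\subsection{The Algorithms}

Algorithm \Core$(\eps,\Gamma,W)$ requires $k\le\eps^{-10}$ and
$0<\Gamma\le W\le\eps^{-1/100}\Gamma$. It estimates $G(x)$ as long as $|x|\le W$ and
$G(x)\le\Gamma^2/W$.

A site processes an item by raising its local count continuously. It pauses whenever it
has to communicate, until the coordinator acknowledges. We may thus treat the input as
continuous mass, and rescale so that $\Gamma=1$. Set
\[
L=\lceil\log(1/\eps)\rceil,\qquad\sigma=\eps^{0.1},\qquad\theta=\eps^{0.2},\qquad
R=\lceil\eps^{-2}\rceil,\qquad\mu=C_1/L,
\]
where $C_1$ is a large constant. All random objects are independent and come from the
shared coins.

A random function $f:[n]\to[R]$ gives each element a \emph{fingerprint}. Let
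$y_v=\sum_{f(i)=v}x_i$. The sites sample their mass by a Poisson process of rate
$1/\eps$ and send the fingerprints of the samples. Let $\tilde y_v$ be $\eps$ times the
number of samples with fingerprint $v$. Call $v$ \emph{saturated} once
$\tilde y_v\ge3\sigma$. Mass that arrives while its fingerprint is unsaturated is
\emph{light}, and $x'$ denotes the frequencies of the light mass.

The output of \Core\ is the sum of an estimate of the \emph{smooth part}
$F(y)-\psi(|y|)$ and an estimate of the \emph{light part} $\Psi(x')$.

\paragraph{Many sites: $k>\eps^{-1/2}$.}
Let $N=1/(\eps^2W)$. The coordinator gives each fingerprint a length: $s_v=L$ if $v$ is
unsaturated, and $s_v=\lceil\log(4W/\tilde y_v)\rceil$ otherwise.

\emph{Offers.} Suppose that a site holds a fingerprint $v$ and the coordinator holds a
set $T$ of saturated fingerprints. In an \emph{offer of $v$ against $T$}, every
fingerprint gets a fresh random string of $L$ bits. The site sends the string of $v$ one
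bit at a time. The coordinator stops it as soon as the bits received equal the first
$s_u$ bits of the string of some $u\in T$. A site that is never stopped sends $v$. The
coordinator then \emph{accepts} with probability $1/(2\pi_T)$, where
$\pi_T=\prod_{u\in T}(1-2^{-s_u})$.

\emph{Smooth part.} A site offers the fingerprint of the arriving mass at Poisson rate
$2NL$ per unit of mass. For each offer the coordinator draws $U$ uniformly from $[0,L]$
and uses $T=\{u:s_u<U\}$. On accepting $v$, it adds $1/(Ns_v)$ to a counter $\hat y_v$.
The estimate is $F(\hat y)-\psi(|\hat y|)$.

\emph{Light part.} Take a probe system of density $N$, ignore the marks, and give each
probe a random label in $[\lceil\eps^{-5}\rceil]$. For each probe of element $i$ and
weight $w$, site $j$ offers $f(i)$ at Poisson rate $2w$ per unit increase of $x_{ij}$,
as long as $wx_{ij}\le L$. Here $T$ is the set of all saturated fingerprints. After an
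acceptance the site sends the label. The estimate is the number of distinct labels
received, divided by $N$.

\paragraph{Few sites: $k\le\eps^{-1/2}$.}
The coordinator broadcasts each fingerprint when it becomes saturated, so every site
knows its light mass.

\emph{Smooth part.} A site reports whenever its total mass, or its mass of one
fingerprint, reaches a multiple of $\eps^{1.25}/k$. The coordinator thus knows $|y|$ and
each $y_v$ from below within $\eps^{1.25}$. It substitutes these values in
$\phi(|y|)-\sum_v\phi(y_v)-\psi(|y|)$.

\emph{Light part.} Let $K_h=2^hk^2$ for $0\le h\le h^*$, where $h^*$ is the first index
with $K_{h^*}\ge k/\eps$. A hit by site $j$ is \emph{$K$-early} if $E_j<1/K$, and
\emph{$K$-late} otherwise. Consider one probe, and local counts $u=(u_{ij})$. Let $a(u)$
indicate that the probe has a hit, let $a_K(u)$ indicate that it has a $K$-late hit, and
let $b_K(u)$ be its number of $K$-early hits. For $K\ge K_0$ put
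\[
\Delta_K=a_K+b_K-a,\qquad Y_K=a_K-(b_{K_0}-b_K)=a+\Delta_K-b_{K_0}.
\]
Note that $Y_K$ depends only on the $K$-late hits. Let $u^h$ be the counts obtained by
cutting each site's light stream at the last multiple of $\mu/K_h$ of its mass. Define
\[
X_0=Y_{K_0}(u^0),\qquad X_h=Y_{K_h}(u^h)-Y_{K_{h-1}}(u^{h-1}),\qquad
\Lambda=\langle b_{K_0}(x')\rangle .
\]
The coordinator estimates $\Lambda+\sum_h\langle X_h\rangle$ term by term.

The number $\Lambda$ is a sum of $k$ nondecreasing quantities, each computable by one
site. A site reports whenever its own quantity reaches a multiple of $\eps/k$.

Level $h$ has its own probe system, of density $N_h$ and with random labels in $[M_h]$,
where
\[
N_h=2^{-h/2}\mu\,\eps^{-2}\log k,\qquad n_h=N_h\mu(1+\ln K_h),\qquad
M_h=\lceil1000K_hn_h\rceil .
\]
Whenever its light mass reaches a multiple of $\mu/K_h$, a site sends a \emph{batch}
with one report for each new $K_h$-late hit by its light mass. A report consists of the
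label and two bits, which compare $E_j$ with $1/K_0$ and, if $h\ge1$, with $1/K_{h-1}$.
The hits under $u^{h-1}$ are those reported up to each site's last even-numbered batch.
So the sum of $X_h$ over the probes is a known integer, plus the number of distinct
probes behind one known set of reports, minus the number behind another. For a set of
reports with $D$ distinct labels, the coordinator estimates that number by
$\sum_{i=0}^{D-1}M_h/(M_h-i)$. This is the martingale estimator
of~\cite{Coh14,Tin14}. Dividing the result by $N_h$ gives the estimate of
$\langle X_h\rangle$.

\paragraph{Stopping.}
In both cases \Core\ has a budget of a large constant times
$k+\log^3k/(\eps L)^2$ bits, and no message may be longer than the budget. The
coordinator stops all sites if the budget is exceeded or a step is undefined.

\subsection{The Analysis}

\begin{theorem}\label{thm:core}
\Core$(\eps,\Gamma,W)$ always uses $O(k+\eps^{-2}\log^3k/\log^2(1/\eps))$ bits. At any
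fixed time with $|x|\le W$ and $G(x)\le\Gamma^2/W$, its output is within
$O(\eps\Gamma)$ of $G(x)$ with probability at least $0.99$.
\end{theorem}

Fix such a time, with $\Gamma=1$. Then $\Psi(x')\le\Psi(x)\le G(x)+\theta\le2/W$. We
analyze the algorithm without its budget, and bound the expected cost up to this time.

\begin{lemma}\label{lem:good}
With probability $1-O(\sqrt\eps)$ over $f$ and the sample, the following hold.
\begin{enumerate}
\item[(a)] $|\tilde y_v-y_v|\le\sigma$ for all $v$, at all times so far.
\item[(b)] $|x'|\le\mu$.
\item[(c)] $G(x)=F(y)-\psi(|y|)+\Psi(x')\pm O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f$, the process $\tilde y_v-y_v$ is a martingale with variance $\eps y_v$. By
Doob's inequality, (a) fails with probability at most $\eps W/\sigma^2\le\eps^{0.79}$.
Assume (a). Then $y_v\le4\sigma$ while $v$ is unsaturated. Once $v$ is saturated,
$y_v\ge2\sigma$ and $y_v/2\le\tilde y_v\le3y_v/2$.

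Part (b) is clear if $|x|\le\sqrt\sigma$. Otherwise, every $y_v$ but the largest is at
most $|x|/2$, and so satisfies $y_v\ln(|x|/y_v)=\Omega(L\min(y_v,4\sigma))$. Indeed, this
is immediate for $y_v\le4\sigma$, and on $[4\sigma,|x|/2]$ it follows by concavity from
the two endpoints. Hence $|x'|\le\sum_v\min(y_v,4\sigma)\le4\sigma+O(G(y)/L)\le\mu$.

For (c) we compare with \eqref{eq:split}. By \eqref{eq:merge}, $F(x)-F(y)$ lies between
$0$ and the sum of $x_ix_{i'}/\theta$ over pairs with equal fingerprints. The expectation
of this sum is at most $W^2/(R\theta)\le\eps^{1.78}$. Next, if $x_i'<x_i$, then either
$x_i'\ge\sigma$, or the other elements with fingerprint $f(i)$ have mass at least
$\sigma$. Elements of the first kind contribute at most
$(W/\sigma)\,\theta e^{-\sigma/\theta}\le\eps$ to $\Psi(x)-\Psi(x')$. An element is of the
second kind with probability at most $W/(R\sigma)$, so the sum of $\psi(x_i)$ over these
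has expectation at most $2\eps^{1.9}$. Markov's inequality completes the proof.
\end{proof}

From now on we condition on $f$ and on a sample for which Lemma~\ref{lem:good} holds.
This fixes $x'$ and the history of the lengths $s_v$.

\begin{lemma}\label{lem:many}
If $k>\eps^{-1/2}$, both parts are estimated within $O(\eps)$ with probability at least
$0.995$, at expected cost $O(L/\eps^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good}(a), the lengths are nonincreasing in time and satisfy
$1\le s_v\le L$ and $s_v=O(\ln(eW/y_v))$. Over saturated $u$ we have
$\sum_u2^{-s_u}\le\sum_u\tilde y_u/(4W)\le1/2$, so $\pi_T\ge1/2$. An offer of $v\in T$
is stopped after $O(s_v)$ bits. An offer of $v\notin T$ costs $O(L)$ bits. It escapes
being stopped with probability $\pi_T$, and so is accepted with probability exactly
$1/2$.

\emph{Correctness.} In the smooth part, offers of $v$ are accepted at rate $Ns_v$. So
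the $\hat y_v$ are independent and unbiased. Their variances satisfy
$V_v\le y_v/(Ns_v)$, where $s_v$ is the current length. The partial derivative
$d_v=\phi'(|y|)-\phi'(y_v)$ of $F$ satisfies
\[
0\le d_v\le\min\{\ln(|y|/y_v),\ 1+\ln(W/\theta)\}\le s_v .
\]
Therefore $\sum_vd_v^2V_v\le G(y)/N\le\eps^2$. Taylor's theorem and $\phi''\le1/\theta$
now give
\[
\E|F(\hat y)-F(y)|\le\Big(\sum_vd_v^2V_v\Big)^{1/2}+\frac1\theta\sum_vV_v
\le\eps+\frac{\eps^2W^2}\theta\le2\eps .
\]
By concavity, $|\psi(q')-\psi(q)|\le|q'-q|\,\psi(q)/q$. The variance of $|\hat y|$ is at
most $|y|/N$, so \eqref{eq:psi} gives
$\E|\psi(|\hat y|)-\psi(|y|)|\le2\sqrt{\theta/N}\le2\eps$.

In the light part, offers for a probe are accepted at rate $w$ before saturation and
never afterwards. So the label of the probe is received with probability
$1-\exp(-\sum_j\min(wx'_{ij},L))$. This lies between $(1-\eps)(1-e^{-wx_i'})$ and
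$1-e^{-wx_i'}$. The number of such probes is Poisson. Divided by $N$, it has mean
$\Psi(x')\pm2\eps$ and variance at most $\Psi(x')/N\le2\eps^2$. Their labels are distinct
with probability $1-O(\eps)$.

\emph{Costs.} Let $S$ be the integral, over the arriving mass, of the length of its
fingerprint at the time of arrival. Then
\[
S=O\Big(\sum_v\int_0^{y_v}\ln\frac{eW}q\,dq\Big)
=O\Big(G(y)+|y|\ln\frac{e^2W}{|y|}\Big)=O(W).
\]
In either part an offer of $v$ has expected cost $O(s_v)$. In the smooth part this is
because $v\notin T$ with probability $s_v/L$. In the light part it is because $v\notin T$
implies $s_v=L$. The smooth part thus costs $O(NLS)=O(L/\eps^2)$.

In the light part, the expected rate of offers at local count $q$ is
\[
2N\ln^+(L\theta/q)\le2N\ln(Lk)+2N\ln^+(\theta/(kq)).
\]
As $\ln(Lk)=O(L)$, the first term costs $O(NLS)$. The second costs $O(NL)$ times
\[
\sum_{i,j}J_{\theta/k}(x_{ij})\le\sum_ikJ_{\theta/k}(x_i/k)=\sum_iJ_\theta(x_i)
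\le2\Psi(x)\le4,
\]
by concavity of $J_{\theta/k}$ and \eqref{eq:psi}. Both costs are $O(L/\eps^2)$.
\end{proof}

For few sites we need two estimates on probes. For $u\le u'$, let $\nu_K(u,u')$ be the
number of $K$-late hits of a probe under $u'$ that are not hits under $u$.

\begin{lemma}\label{lem:probe}
For $K\ge K_0$ and $u\le u'$:
\begin{enumerate}
\item[(a)] $|Y_K(u')-Y_K(u)|\le\nu_K(u,u')\le k$, and
$\langle\nu_K(u,u')\rangle\le|u'-u|(1+\ln K)$.
\item[(b)] $0\le\Delta_K\le\Delta_K^2$, and
$\langle\Delta_K(u)^2\rangle\le|u|\,k(2+\ln K)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of $a_K$ and $b_{K_0}-b_K$ increases by an amount in $[0,\nu_K]$. Given $E_j=q$,
the weights with $wu_{ij}<q\le wu'_{ij}$ have measure at most $(u'_{ij}-u_{ij})/q$ under
$w^{-2}dw$. Finally $\int_{1/K}^\infty e^{-q}q^{-1}dq\le1+\ln K$.

(b) We have $\Delta_K=b_K$ if there is a late hit, and $\Delta_K=\max(b_K-1,0)$
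otherwise. In both cases $\Delta_K^2$ is at most the number of ordered pairs of distinct
hits of which the first is early. With $u_i=\sum_ju_{ij}$, the expected number of these
pairs is at most $\min(wu_i,k/K)\min(wu_i,k)$. The integral of this bound against
$w^{-2}dw$ over $(0,\infty)$ is $u_ik(2+\ln K)/K$.
\end{proof}

\begin{lemma}\label{lem:few}
If $k\le\eps^{-1/2}$, both parts are estimated within $O(\eps)$ with probability at
least $0.995$, at expected cost $O(\log^3k/(\eps L)^2)$.
\end{lemma}

\begin{proof}
\emph{Correctness.} Since $0\le\phi'(q)\le q/\theta$, the error in the smooth part is at
most $2\eps^{1.25}W/\theta+\psi(\eps^{1.25})=O(\eps)$.

For the light part, note that $u^{h-1}\le u^h\le x'$ and $|x'-u^h|\le k\mu/K_h$. Put
$K=K_{h^*}$. As $\langle a(x')\rangle=\Psi(x')$, the telescoping sum and
Lemma~\ref{lem:probe} give
\[
\Lambda+\sum_h\langle X_h\rangle
=\Psi(x')+\langle\Delta_K(x')\rangle+\langle Y_K(u^{h^*})-Y_K(x')\rangle
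=\Psi(x')\pm O(\mu k\ln K/K).
\]
The last term is $O(\eps)$, and $\Lambda$ is known within $\eps$. It remains to bound the
error at each level.

For $h\ge1$ write
\[
X_h=\Delta_{K_h}(u^h)-\Delta_{K_{h-1}}(u^h)
+\big(Y_{K_{h-1}}(u^h)-Y_{K_{h-1}}(u^{h-1})\big).
\]
Lemma~\ref{lem:probe} gives
$\langle X_h^2\rangle=O(k^2\mu\ln K_h/K_h)=O(2^{-h}\mu\ln K_h)$. This also holds for
$h=0$, since $X_0^2\le\nu_{K_0}(0,u^0)$. By \eqref{eq:campbell}, the variance of
$N_h^{-1}\sum X_h$ is
\begin{equation}\label{eq:var}
O(2^{-h}\mu\ln K_h/N_h)=O\big(\eps^2(h+1)2^{-h/2}\big).
\end{equation}

Now consider the labels. Suppose that $\nu\le M_h/2$ probes are behind a set of reports,
and reveal their labels one by one. When $D$ distinct labels have been seen, the next
increment of the estimator has mean $1$ and variance $D/(M_h-D)$. So the estimator has
mean $\nu$ and variance at most $\nu^2/M_h$. By Lemma~\ref{lem:probe}(a), the expected
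number of reports at level $h$ is at most $n_h$. The number of reported probes is
therefore Poisson with mean at most $n_h$. With probability at least $0.999$, it is at
most $M_h/2$ at every level. Since $2^{h^*}\le1/\eps$, we have $n_h\ge1$. Restricted to
that event, each of the two estimated counts thus adds a mean squared error of at most
$2n_h^2/(M_hN_h^2)$, which is again bounded by \eqref{eq:var}. The square roots of the
bounds \eqref{eq:var} sum to $O(\eps)$, and Markov's inequality applies.

\emph{Costs.} The broadcasts cost $O(kLW/\sigma)$ bits and the smooth part costs
$O(kLW\eps^{-1.25})$. We have
$\Lambda\le\Psi(x')+\langle\Delta_{K_0}(x')\rangle=O(1)$, so tracking $\Lambda$ costs
$O(k/\eps)$. Level $h$ has at most $K_h$ batches, so all batch headers cost $O(kL/\eps)$.
These terms add up to $O(\eps^{-1.8})$.

To encode a batch, sort its labels and divide each gap by $K_h^2$. Send the quotient in
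unary and the remainder in binary. The quotients in one batch sum to at most
$M_h/K_h^2$. So the reports of level $h$ have expected cost
$O(M_h/K_h+n_h\log K_h)=O(n_h\log K_h)$. Finally,
\[
\sum_hn_h\log K_h=O\Big(\frac{\mu^2\log k}{\eps^2}\sum_h2^{-h/2}(h+\log k)^2\Big)
=O\Big(\frac{\log^3k}{\eps^2L^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The sample has expected cost $O(WL/\eps)$. For many sites $\log k=\Theta(L)$, so
$L/\eps^2=\Theta(\log^3k/(\eps L)^2)$. Choose the constant in the budget so that, by
Markov's inequality, the budget adds at most $0.001$ to the failure probability. The
theorem follows from Lemmas~\ref{lem:good}, \ref{lem:many} and~\ref{lem:few}.
\end{proof}

\section{Shannon Entropy}\label{sec:shannon}

\noindent{\bf Roadmap.} After recalling a counter, we show how to maintain a rough value
of $G$ together with a set $B$ that contains any dominant element. We then apply \Core\
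to $B$ and to its complement $\bar B$.

\subsection{Preliminaries}

We use one of two settings of the parameters.
\begin{itemize}
\item[(I)] If $k\le\eps^{-10}$, let $\beta=2$, $Q=2^{100}$ and $\eta=\eps$.
\item[(II)] If $k>\eps^{-10}$, let $\beta=\lceil k^{1/100}\rceil$,
$Q=\lceil1/\eps\rceil$ and $\eta=k^{-1/3}$.
\end{itemize}
In both, $k\le\eta^{-10}$, $Q\ge1000$ and $\eta\beta^8=O(\eps)$. The algorithm restarts
each time a scale grows by a factor $\beta$. A growth factor that increases with $k$ is
also used in distributed sampling~\cite{CMYZ12}.

\head{Count.} We need a simple randomized counter (compare~\cite{HYZ12}).
\Count$(\bar c)$ tracks a total count $c\le\bar c$. Let
$\Delta=\bar c\,\eta^{4/3}k^{-1/3}$. Each site takes a uniformly shifted grid of spacing
$\Delta$, and sends a bit whenever its own count passes a grid point. The estimate
$\hat c$ is $\Delta$ times the number of bits. It is unbiased, with variance at most
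$\min(c\Delta,k\Delta^2)\le(ck\Delta^3)^{1/2}$. Hence
\begin{equation}\label{eq:count}
\E|\hat c-c|\le\eta\,\bar c^{\,3/4}c^{1/4}.
\end{equation}
The counter is stopped if it exceeds $k+k^{1/3}\eta^{-4/3}$ messages, which cannot happen
while $c\le\bar c$.

\subsection{The Algorithms}

\paragraph{\Scale.}
Each site sends a bit when its number of items reaches $1,\beta,\beta^2,\dots$. Let
$\tilde m_j$ be the last value reached at site $j$, initially $0$, and let
$\tilde m=\sum_j\tilde m_j$. \emph{Epoch} $t$ is the period with
$\beta^t\le\tilde m<\beta^{t+1}$. No epoch is skipped, and in epoch $t$ we have
$\beta^t\le|x|<\beta^{t+2}$.

At the start of epoch $t$, the coordinator picks site $j$ with probability
$\tilde m_j/\tilde m$. This site picks one of its items uniformly, say $z_t$. It sends
$h_t(z_t)$, where $h_t:[n]\to[Q]$ is a fresh random function, and the coordinator
broadcasts this value. Every site can then compute, for every element $i$,
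\[
\lambda_i=\max\{\beta^{t'}:t'\le t,\ h_{t'}(i)\ne h_{t'}(z_{t'})\}\qquad(\max\emptyset=0).
\]

Give every element probes with weights $w$ and \emph{ranks} $\rho$, from a Poisson
process of intensity $w^{-2}dw\,d\rho$ on $(0,\infty)^2$. A probe of $i$ is
\emph{active} if it is hit and $w\lambda_i\ge1$. Let $V$ be the largest value of
$1/\rho$ over active probes, or $0$ if there is none. Once $V>0$, let $\Gamma$ be the
smallest of $1,\beta,\beta^2,\dots$ that is at least $4\cdot10^6\beta^2V$.

The value $\Gamma$ is a maximum of $k$ nondecreasing local values. A site sends one bit
for each step of its value, and the coordinator broadcasts each step of $\Gamma$. Steps
above $C_0\beta^3m^2$ are ignored, where $C_0=10^{13}$. Define
\[
B=\{i:\lambda_i\le\Gamma\},\quad\Gamma'=C_0\beta^5\Gamma,\quad
W=\max(\Gamma',\beta^{t+2}),\quad d=\lceil\log_\beta(W/\Gamma')\rceil .
\]

\paragraph{Putting Things Together.}
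Algorithm \Monitor\ runs \Scale\ and outputs $0$ while $V=0$. Afterwards it starts a new
\emph{run}, with fresh coins, for each new value of $(t,\Gamma)$. The set $B$ is fixed
during a run. Put $a=|x_B|$, $b=|x_{\bar B}|$ and $g(a,b)=G((a,b))$. By (G2),
\[
G(x)=G(x_B)+G(x_{\bar B})+g(a,b).
\]
A run estimates these three terms as follows. The sites first take turns feeding it all
their stored items, and then feed it each new item.
\begin{enumerate}
\item If $Q^d\ge1/\eps$, estimate $G(x_B)$ by $0$. Otherwise run \Core$(\eta,\Gamma',W)$
on $x_B$.
\item Run \Core$(\eta,\Gamma,\Gamma)$ on $x_{\bar B}$.
\item Obtain $\hat a$ from \Count$(\beta^{t+2})$. If $\Gamma\ge\beta^t$, then $B=[n]$, and
we set $\hat b=0$. Otherwise obtain $\hat b$ from \Count$(\bar b)$, where $\bar b$ solves
$g(\beta^t,\bar b)=\Gamma$. Estimate $g(a,b)$ by $g(\hat a,\hat b)$.
\end{enumerate}
The output is the sum of the three estimates, divided by $\hat a+\hat b$.

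\subsection{The Analysis}

\begin{theorem}\label{thm:upper}
Let $m\ge k\ge2$. With $\eps$ scaled down by a constant, \Monitor\ maintains a
$(1+\eps,0.1)$-approximation to the Shannon entropy, and always uses
$O(\mathcal C(k,\eps)\log m)$ bits.
\end{theorem}

\head{Correctness.}
Fix a time, in epoch $t$, and write $G=G(x)$. If $G=0$, only one element has appeared.
Its $\lambda$ is $0$, so $V=0$ and the output is exact. Otherwise $1\le G\le m^2$.

\begin{lemma}\label{lem:scale}
If $G>0$, then with probability at least $0.98$,
\[
1000\,G\le\Gamma\le C_0\beta^3G,\qquad b\le2G,\qquad G(x_B)\le1000\,Q^{-d}G .
\]
\end{lemma}

\begin{proof}
Let $z$ be a most frequent element. At most $2G$ items differ from $z$, by (G3). Each is
picked in epoch $t'$ with probability at most $\beta^{-t'}$. So, except with probability
$0.004$, we have $z_{t'}=z$ for all $t'\le t$ with $\beta^{t'}>1000G$. Condition on such
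a choice of the $z_{t'}$, which are independent of the hash functions. Then
$\lambda_z\le1000G$.

Given the $\lambda_i$, the variable $1/V$ is exponential with rate
$\Sigma=\sum_i\psi_{\lambda_i}(x_i)$. Since $\lambda_i\le|x|$, \eqref{eq:psi} and (G3) give
$\Sigma\le1003G$. Each $i\ne z_t$ has $\lambda_i=\beta^t$ with probability $1-1/Q$. So,
except with probability $2/Q$,
\[
\Sigma\ge\frac12\sum_{i\ne z_t}\psi_{\beta^t}(x_i)
\ge\frac1{2\beta^2}\sum_{i\ne z_t}\psi_{|x|}(x_i)\ge\frac G{4\beta^2}.
\]
Here we used concavity in $\theta$, then \eqref{eq:psi} and (G3). Except with probability
$0.002$, we have $\Sigma/1000\le V\le1000\Sigma$. This gives the bounds on $\Gamma$. It
follows that $z\in B$, so $b\le2G$.

It also follows that $B$ is contained in $B^+=\{i:\lambda_i\le C_0\beta^3G\}$. Let $d^+$ be
the number of epochs $t'\le t$ with $\beta^{t'}>C_0\beta^3G$. Then
$\beta^{d^+}\ge\beta^t/(C_0\beta^3G)\ge\beta^{t+2}/\Gamma'$, so $d^+\ge d$. Given only the
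$z_{t'}$, each $i\ne z$ lies in $B^+$ with probability $Q^{-d^+}$. By (G3),
$\E\,G(x_{B^+})\le3Q^{-d^+}G$. Markov's inequality and (G1) give the last claim, except
with probability $0.003$.
\end{proof}

Condition on coins of \Scale\ for which Lemma~\ref{lem:scale} holds. This fixes the
current run and its input streams.

If step 1 returns $0$, its error is at most $1000\eps G$. Otherwise $Q^d<1/\eps$. In
setting (I) this gives $(W/\Gamma')^{100}\le1/\eta$, and
$G(x_B)\le2^{-d}\Gamma'\le\Gamma'^2/W$. In setting (II) it gives $d=0$ and $W=\Gamma'$.
So Theorem~\ref{thm:core} applies to step 1. It applies to step 2 because $b\le\Gamma$
and $G(x_{\bar B})\le\Gamma$. With probability at least $0.98$, both errors are
$O(\eps G+\eta\Gamma')=O(\eps G+\eta\beta^8G)=O(\eps G)$.

For step 3, (G1) gives
\[
|g(\hat a,\hat b)-g(a,b)|\le g(a,b)\Big(\frac{|\hat a-a|}a+\frac{|\hat b-b|}b\Big).
\]
If $b=0$, then $\hat b=0$ and the left side is zero. If $b>0$, then $\Gamma<\beta^t$, so
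$b\le|x|/500$. In either case $a\ge\beta^t/2$, and \eqref{eq:count} gives
$\E|\hat a-a|/a=O(\eta\beta^2)=O(\eps)$.

Suppose that $b>0$. From $g(\beta^t,b)\le2g(a,b)\le\Gamma<g(\beta^t,\beta^t)$ we get
$b\le\bar b\le\beta^t$. For $u\le\beta^t$ we have $g(\beta^t,u)=\Theta(u\ln(e\beta^t/u))$.
Using $g(a,b)\le\beta^2g(\beta^t,b)$ and \eqref{eq:count},
\[
g(a,b)\frac{\E|\hat b-b|}b
=O\Big(\eta\beta^2\,\bar b^{3/4}b^{1/4}\ln\frac{e\beta^t}b\Big)
=O\Big(\eta\beta^2\,\bar b\ln\frac{e\beta^t}{\bar b}\Big)
=O(\eta\beta^2\Gamma)=O(\eps G).
\]
Also $\E|\hat b-b|\le\eta|x|$. Thus, with probability at least $0.98$, step 3 has error
$O(\eps G)$ and $\hat a+\hat b=(1\pm O(\eps))|x|$. Altogether the output is
$(1\pm O(\eps))H(x)$ with probability at least $0.9$.

\head{Communication Cost.}
There are $O(\log_\beta m)$ epochs and $O(\log_\beta m)$ values of $\Gamma$, hence
$O(\log_\beta m)$ runs. The total cost is
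\[
O\Big(\Big(k\log Q+k^{1/3}\eta^{-4/3}+\frac{\log^3k}{\eta^2\log^2(1/\eta)}\Big)
\log_\beta m\Big).
\]
In setting (I), $\log(k/\eps)=\Theta(\log(1/\eps))$. The middle term is at most
$\eps^{-5/3}$ if $k\le1/\eps$, and at most $k+\eps^{-2}$ otherwise. In both cases it is
$O(\mathcal C(k,\eps))$. In setting (II) the first term dominates, and the total is
$O(k\log(1/\eps)\log m/\log k)$. This proves Theorem~\ref{thm:upper}.\qed

\begin{remark}\label{rem:coins}
There are at most $(nk)^{m+1}$ possible streams. By Newman's argument~\cite{New91}, that
is, Hoeffding's inequality and a union bound, some list of $O(m\log(nk))$ outcomes of the
coins has failure rate at most $0.2$ at the end of every stream. The coordinator can
broadcast a random index into this list. So private coins cost
$O(k(\log m+\log\log n))$ extra bits. In particular, Theorem~\ref{thm:main} also holds
for private coins when $k\le\eps^{-O(1)}$ and $\log\log n=O(\log m)$.
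\end{remark}

\begin{remark}\label{rem:delta}
For failure probability $\delta\le0.1$, take the median of $O(\log\frac1\delta)$ copies,
and tag each message with the index of its copy. This multiplies the cost by
$O(\log\frac1\delta\log\log\frac1\delta)$. By Theorem~\ref{thm:lower}, the factor
$\log\frac1\delta$ is necessary when $k\le\eps^{-2}$ and $\delta\ge e^{-1/\eps}$.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $k\ge2$, $n,m\ge(k/\eps)^{10}$ and $e^{-1/\eps}\le\delta\le1/3$. Every algorithm that
maintains a $(1+\eps,\delta)$-approximation to the Shannon entropy has, on some stream,
expected cost
\[
\Omega\left(\left(\frac{k\log(1/\eps)}{\log(k/\eps)}
+\frac{\log^3k\,\log(1/\delta)}{\eps^2\log^2(k/\eps)}\right)\log m\right).
\]
\end{theorem}

\noindent{\bf Roadmap.} We fix notation for transcripts and state a two-party inequality.
We then give one hard distribution for each of the two terms.

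\subsection{Preliminaries}

We write $\Ent$, $\I$ and $\KL$ for the entropy, mutual information and relative entropy
of random variables and their laws, in nats.

The hard streams consist of independent \emph{stages}. In a stage, the sites
$j=1,\dots,k$ receive their inputs $\xi_j$ in turn. Fix all coins and all earlier stages,
so that the algorithm is deterministic. We view link $j$ as a two-party protocol between
site $j$ and everyone else. To do so, we add markers for the start and the end of the
turn of site $j$, for the end of each of its reactions to a message, and for the end of
the activity that its own messages set off. This takes $O(1)$ bits per message and $O(1)$
further bits per site. Let $\Pi_j$ be the resulting transcript, and let
$\Pi=(\Pi_1,\dots,\Pi_k)$. With a prefix-free encoding,
\begin{equation}\label{eq:links}
\sum_j\Ent(\Pi_j)=O\big(k+\E[\text{bits sent in the stage}]\big).
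\end{equation}
The tuple $\Pi$ determines the output at the end of the stage. The inputs that produce
$\Pi$ form a product $R_1\times\dots\times R_k$, where $R_j$ is the set of inputs of site
$j$ consistent with $\Pi_j$.

For $d\ge1$, let $P_0$ be the uniform law of $X=(i,a)\in[d]\times\{\pm1\}$ and
$Y\in\{\pm1\}^d$. Let $P_\alpha$ have density $1+\alpha\,aY_i$ with respect to $P_0$. Both
marginals of $P_\alpha$ are uniform.

\begin{lemma}\label{lem:sdpi}
There are constants $C,\alpha_0>0$ with the following property. Alice holds
$\mathbf X=(X_1,\dots,X_s)$ and Bob holds $\mathbf Y=(Y_1,\dots,Y_s)$, where the pairs are
independent, and all have law $P_\alpha$ or all have law $P_0$. If $0\le\alpha\le\alpha_0$,
the transcript $M$ of any private-coin protocol satisfies
\[
\KL\big(P_\alpha^{M\mathbf Y}\,\big\|\,P_0^{M\mathbf Y}\big)
\le\frac{C\alpha^2}{\ln(2d)}\,\Ent(M),
\]
where the entropy is taken under $P_\alpha$.
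\end{lemma}

The case $d=1$ is due to Hadar et al.~\cite{HLPS19}. We need the gain of $\ln(2d)$, and
prove the lemma in Appendix~\ref{app:sdpi}.

\subsection{Shared and Unique Items}

\begin{lemma}\label{lem:lb1}
Under the assumptions of Theorem~\ref{thm:lower}, the largest expected cost $\mathrm{CC}$
satisfies
\[
\mathrm{CC}+k\log m=\Omega\Big(\frac{\log^3k\,\log(1/\delta)}{\eps^2\log^2(k/\eps)}
\log m\Big).
\]
\end{lemma}

\begin{proof}
Let $d=\lfloor\sqrt k\rfloor$, $s=\lceil\eps^{-2}\ln(20/\delta)\rceil$ and
$A=\lceil k^2/\eps\rceil+1$. Let $\alpha=C_2\,\eps\log(k/\eps)/\log k$ for a large constant
$C_2$. For small $\eps_0$ we have $\alpha\le\alpha_0$.

\emph{The distribution.} A stage uses the elements $(b,i,c)\in[s]\times[d]\times[A]$. For
each $(b,i)$, draw a uniform \emph{popular} suffix $Z_{b,i}\in[A]$. For each block $b$,
every site independently receives one element $(b,i,c)$, where $i$ is uniform. With
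probability $(1+\alpha)/2$ the suffix $c$ is $Z_{b,i}$, and otherwise it is uniform among
the other suffixes. Call this law $\mathcal P_\alpha$, and let $\mathcal P_0$ be the same
law with bias $0$.

In stage $t=1,2,\dots$ every element received is repeated $2^t$ times. The stages cycle
through $2\lceil\log(1/\eps)\rceil$ disjoint copies of the universe above. As
$s=O(\eps^{-3})$, these copies fit in $[n]$, and $\Theta(\log m)$ stages fit in the
stream. In the hard distribution all stages have law $\mathcal P_\alpha$.

\emph{The output reveals the bias.} Fix the stages before $t$. Let $S_b=\sum_un_u\ln n_u$,
where $u$ ranges over the elements of block $b$, and $n_u$ is the number of sites that
receive $u$ in stage $t$. Earlier items from the current copy of the universe make up at
most a $2\eps^2$ fraction of the stream. Renaming them changes the entropy by at most the
binary entropy of $2\eps^2$, which is below $\eps$. So at the end of the stage,
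\[
H=H_0-\frac{\omega}{sk}\sum_bS_b\pm\eps,
\]
where $H_0$ and $\omega=2^tsk/|x|\in[1/2,1]$ do not depend on stage $t$. The stage of a
random item has entropy $O(1)$, so $H\le\ln(sk)+O(1)=O(\log(k/\eps))$.

The $S_b$ are independent and lie in $[0,k\ln k]$. By Hoeffding's inequality,
$\sum_bS_b/(sk)$ is within $\eps\ln k$ of its mean, except with probability $\delta/10$.
Unpopular elements contribute to $S_b$ only if two of them coincide, which has probability
at most $\eps$. Each of the $d$ popular elements has $n_u\sim\mathrm{Bin}(k,p)$. Here $p$
is $1/(2d)$ under $\mathcal P_0$ and $(1+\alpha)/(2d)$ under $\mathcal P_\alpha$. For
$p\ge1/(2d)$ and $n'\sim\mathrm{Bin}(k-1,p)$,
\[
\frac{\partial}{\partial p}\E[n_u\ln n_u]
=k\,\E[(n'+1)\ln(n'+1)-n'\ln n']\ge k\,\E\ln(1+n')=\Omega(k\log k).
\]
The last step uses $\E n'\ge\sqrt k/4$ and the Paley--Zygmund inequality. Thus the means of
$S_b/k$ under the two laws differ by at least $\Omega(\alpha\log k)-\eps\ln k$. For large
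$C_2$ this gap dominates the errors above and the algorithm's error $\eps H$. So a
threshold test on the output tells $\mathcal P_\alpha$ from $\mathcal P_0$, with error at
most $1.1\delta$ on each side. By data processing, on average over the coins and the earlier
stages,
\begin{equation}\label{eq:klbig}
\KL\big(\mathcal P_\alpha^{\Pi Z}\,\big\|\,\mathcal P_0^{\Pi Z}\big)=\Omega(\log(1/\delta)).
\end{equation}

\emph{Charging the links.} Fix the coins and the earlier stages. Let
$\mathcal P_{\alpha,j}$ give bias $0$ to site $j$ and bias $\alpha$ to the others. Under
each of these laws the inputs are independent given $Z$, so a transcript has conditional
probability $\prod_j\Pr[\xi_j\in R_j\mid Z]$. Taking logarithms gives the identity
\begin{equation}\label{eq:add}
\KL\big(\mathcal P_\alpha^{\Pi Z}\,\big\|\,\mathcal P_0^{\Pi Z}\big)
=\sum_j\KL\big(\mathcal P_\alpha^{\Pi Z}\,\big\|\,\mathcal P_{\alpha,j}^{\Pi Z}\big).
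\end{equation}

To bound term $j$, let Alice and Bob have inputs as in Lemma~\ref{lem:sdpi}. For each
$(b,i)$ they publicly draw a uniform ordered pair $c_{b,i}(+1),c_{b,i}(-1)$ of distinct
suffixes. If $X_b=(i,a)$, Alice gives site $j$ the element $(b,i,c_{b,i}(a))$. Bob sets
$Z_{b,i}=c_{b,i}((Y_b)_i)$, and privately draws the inputs of the other sites with bias
$\alpha$. They then simulate link $j$. Given $Z$, the other member of each pair is a
uniform unpopular suffix. So $P_\alpha$ produces $\mathcal P_\alpha$, and $P_0$ produces
$\mathcal P_{\alpha,j}$.

Given the pairs, $\mathbf Y$ and $\Pi_j$, Bob's private coins have the same law in both
cases, by the rectangle property. Together these variables determine $(\Pi,Z)$. Apply data
processing, and then Lemma~\ref{lem:sdpi} for each choice of the pairs. This bounds term
$j$ of \eqref{eq:add} by $O(\alpha^2\Ent(\Pi_j)/\log k)$, with the entropy taken under
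$\mathcal P_\alpha$.

By \eqref{eq:klbig}, the average of $\sum_j\Ent(\Pi_j)$ is
$\Omega(\alpha^{-2}\log k\log(1/\delta))$. Now use \eqref{eq:links} and sum over the stages.
\end{proof}

\subsection{Counting Deviating Sites}

\begin{lemma}\label{lem:lb2}
Under the assumptions of Theorem~\ref{thm:lower}, if $k\ge1/\eps$ then
$\mathrm{CC}=\Omega(k\log(1/\eps)\log m/\log k)$.
\end{lemma}

\begin{proof}
Let $A=k^3$ and $p=\eps^{-1/2}/k$. In each stage draw $z$ uniformly from $[A]$. Every site
independently \emph{deviates} with probability $p$, in which case $\xi_j$ is uniform in
$[A]\setminus\{z\}$. Otherwise $\xi_j=z$. In stage $t$, site $j$ receives $k^{5t}$ copies of
$\xi_j$. There is room for $\Omega(\log m/\log k)$ stages.

Let $D$ be the number of deviating sites. With probability at least $0.98$, their elements
are distinct and $D\le100\eps^{-1/2}\le k/4$. Earlier stages hold at most a $2k^{-5}$
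fraction of the items. So the entropy is then $H_D\pm O(k^{-4})$, where
\[
H_D=\ln k-(1-D/k)\ln(k-D).
\]
For $D\le k/2$, consecutive values of $H_D$ differ by between $\ln k/(2k)$ and $2\ln k/k$.
Hence $\eps H_D\le200\sqrt\eps\ln k/k$, which is far below this spacing. The output
therefore determines $D$ exactly, with probability at least $0.6$.

Suppose that the average of $\sum_j\Ent(\Pi_j)$, over the coins and the earlier stages, is
at most $k\ln(1/\eps)/160$. Each $\xi_j$ is uniform on $[A]$ and lies in $R_j$, so
$\E\ln(A/|R_j|)\le\Ent(\Pi_j)$. By Markov's inequality, with probability at least $0.9$, at
most $k/4$ sites have $|R_j|<\eps^{1/4}A$. So with probability at least $0.88$, at least
$k/2$ sites have both $z\in R_j$ and $|R_j|\ge\eps^{1/4}A$.

Condition on coins, earlier stages, $z$ and $\Pi$ for which this holds. This fixes the
output, and the inputs $\xi_j$ remain independent. Each of these $k/2$ sites deviates with
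probability
\[
\frac{p\rho_j}{1-p+p\rho_j}\in\big[p\eps^{1/4}/2,\ p\big],\qquad\text{where }
\rho_j=\frac{|R_j|-1}{A-1}.
\]
Thus $D$ is a sum of independent bits with variance at least $\eps^{-1/4}/8$. By the
Berry--Esseen theorem, it takes any one value with probability $O(\eps^{1/8})$. So $D$ is
recovered with probability at most $0.12+O(\eps^{1/8})<0.6$, a contradiction. By
\eqref{eq:links}, for small $\eps_0$ every stage has expected cost $\Omega(k\log(1/\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $k<1/\eps$, the second term of the bound is $\Omega((\eps\log(1/\eps))^{-2})$. This
dominates any fixed multiple of $k$, so Lemma~\ref{lem:lb1} suffices. If
$1/\eps\le k\le\eps^{-4}$, Lemma~\ref{lem:lb2} gives $k\log m=O(\mathrm{CC})$, and
Lemma~\ref{lem:lb1} then gives the second term. If $k>\eps^{-4}$, the second term is
$O(k^{3/4}\log k)=O(k/\log k)$, and Lemma~\ref{lem:lb2} suffices.
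\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclude}

Theorem~\ref{thm:main} answers the tightness question of Chen and Zhang for the Shannon
entropy of insertion-only streams. Several questions remain. First, can the same number of
bits be achieved with $\tilde O(\eps^{-2})$ space per site? Our sites replay their items at
the start of each run. Second, what is the exact dependence on $\delta$? For
$k\le\eps^{-2}$ and $\delta\ge e^{-1/\eps}$, our bounds differ by a factor
$\log\log(1/\delta)$. Finally, it would be interesting to have equally sharp bounds for
sliding windows and for the Tsallis entropy.

\appendix

\section{Proof of Lemma~\ref{lem:sdpi}}\label{app:sdpi}

The factor $\ln(2d)$ comes from Step 1. Step 2 turns it into a symmetric strong data
processing inequality in the sense of Liu, Cuff and Verd\'u~\cite{LCV17}. Step 3 follows
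the route of~\cite{LCV17,HLPS19}. For $x=(i,a)$ write $\chi(x,y)=ay_i$.

\head{Step 1: product distributions.}
Let $p$ be a law on $[d]\times\{\pm1\}$ and $q$ a law on $\{\pm1\}^d$. Let $D_p$ and $D_q$
be their relative entropies with respect to the uniform laws. Put
$u(x)=\E_{y\sim q}\chi(x,y)$ and $v(y)=\E_{x\sim p}\chi(x,y)$. We claim that
\begin{equation}\label{eq:product}
\E_p\,u^2+\E_q\,v^2=O\Big(\frac{D_p+D_q}{\ln(2d)}\Big).
\end{equation}
Pinsker's inequality gives $u^2\le2D_q$ and $v^2\le2D_p$, which settles the case $d<4$.

For $d\ge4$, let $p_0=1/(2d)$ and $S=\{x:p(x)>d^{-1/2}\}$. Write $D_p$ as the sum of the
terms $p(x)\ln(p(x)/p_0)-p(x)+p_0$. Each term is at least
$(p(x)-p_0)^2/(2\max(p(x),p_0))$. For $x\in S$ it is also at least $\frac14p(x)\ln d$.
Together with $\sum_x|p(x)-p_0|\le2$, this gives
\[
p(S)\le\frac{4D_p}{\ln d},\qquad\sum_{x\notin S}(p(x)-p_0)^2\le2d^{-1/2}\min(D_p,1).
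\]
By subadditivity of entropy and Pinsker's inequality, $\sum_i(\E_qy_i)^2\le2D_q$. Hence
$\E_p\,u^2\le p(S)+4d^{-1/2}D_q$.

Next, $v(y)=\sum_x(p(x)-p_0)\chi(x,y)$. Split this as $v_1+v_2$, over $x\in S$ and
$x\notin S$. Then $v_1^2\le p(S)$. Also $v_2=\sum_ic_iy_i$, with
$\sigma^2:=\sum_ic_i^2\le4d^{-1/2}\min(D_p,1)$. If $\sigma>0$, the subgaussian bound for
uniform $y$ gives $\E\exp(v_2^2/(4\sigma^2))\le\sqrt2$. The Donsker--Varadhan inequality
then gives
\[
\E_q\,v_2^2\le4\sigma^2(D_q+1)\le16d^{-1/2}(D_q+D_p).
\]
This proves \eqref{eq:product}.

\head{Step 2: one coordinate.}
Let $T$ be produced from $(X,Y)$ by a channel of product form,
$\Pr[T=\tau\mid x,y]=f_\tau(x)g_\tau(y)$. Information is measured under $P_\alpha$ unless it
has the subscript $0$. We claim that, for $\alpha\le1/2$,
\begin{equation}\label{eq:single}
\I(X;Y)-\I(X;Y\mid T)\le\kappa\,\I(XY;T),\qquad\kappa=O(\alpha^2/\ln(2d)).
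\end{equation}
Under $P_0$, the law of $(X,Y)$ given $T$ is a product $p\times q$. Let $u,v$ be as in Step
1 for this product. The likelihood ratio of $P_\alpha$ to $P_0$ is $1+\alpha\chi$ on
$(X,Y,T)$, is $1+\alpha u$ on $(X,T)$, and is $1+\alpha v$ on $(Y,T)$. Expanding the two
mutual informations, and bounding relative entropy by chi-squared divergence,
\begin{align*}
\I(X;Y)-\I(X;Y\mid T)
&=\KL(P_\alpha^{XT}\|P_0^{XT})+\KL(P_\alpha^{YT}\|P_0^{YT})-\KL(P_\alpha^T\|P_0^T)\\
&\le\alpha^2\,\E_0[u^2+v^2]=O(\alpha^2/\ln(2d))\cdot\I_0(XY;T).
\end{align*}
The last step is \eqref{eq:product} averaged over $T$. Mutual information is concave in the
input law, and $P_\alpha=(1-\alpha)P_0+\alpha P_1$. So $\I_0(XY;T)\le2\I(XY;T)$, which gives
\eqref{eq:single}.

The left side of \eqref{eq:single} equals $\I(XY;T)-\I(X;T\mid Y)-\I(Y;T\mid X)$. Choose
$\alpha_0\le1/2$ so that $\kappa\le1/2$. Rearranging,
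\begin{equation}\label{eq:internal}
\I(X;Y)-\I(X;Y\mid T)\le2\kappa\big(\I(X;T\mid Y)+\I(Y;T\mid X)\big).
\end{equation}

\head{Step 3: many coordinates.}
The relative entropy between the two laws of $(\mathbf X,\mathbf Y,M)$ is
$\I(\mathbf X;\mathbf Y)$. Under $P_0$, the inputs $\mathbf X$ and $\mathbf Y$ are
independent given $M$. So the conditional relative entropy of $\mathbf X$ given
$(M,\mathbf Y)$ is at least $\I(\mathbf X;\mathbf Y\mid M)$. Put $T_b=(M,X_{<b},Y_{>b})$. By
the chain rule,
\[
\KL\big(P_\alpha^{M\mathbf Y}\,\big\|\,P_0^{M\mathbf Y}\big)
\le\I(\mathbf X;\mathbf Y)-\I(\mathbf X;\mathbf Y\mid M)
\le\sum_b\big(\I(X_b;Y_b)-\I(X_b;Y_b\mid T_b)\big).
\]
The channel from $(\mathbf X,\mathbf Y)$ to $M$ has product form. The pair $(X_b,Y_b)$ is
independent of all other pairs, and $X_{>b}$ and $Y_{<b}$ are independent given
$(X_{<b},Y_{>b})$. Hence the channel from $(X_b,Y_b)$ to $T_b$ also has product form, and
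\eqref{eq:internal} applies to each term. Independence of the pairs further gives
\[
\I(X_b;T_b\mid Y_b)\le\I(X_b;M\mid X_{<b},\mathbf Y),\qquad
\I(Y_b;T_b\mid X_b)\le\I(Y_b;M\mid Y_{>b},\mathbf X).
\]
Summing over $b$, the relative entropy is at most
$2\kappa(\I(\mathbf X;M\mid\mathbf Y)+\I(\mathbf Y;M\mid\mathbf X))\le4\kappa\,\Ent(M)$.\qed

\end{document}
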